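# Spin, parity and transition amplitudes of baryon resonances from dilepton anisotropy with arbitrary background

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dilepton angular distribution in $\pi N\to Ne^+e^-$ is analysed without a reaction model or a truncation of the partial-wave series. For a transversely polarized target, we show that the anisotropy coefficients, continued to a resonance pole, obey an exact sum rule in which the background does not appear. Its solution gives the spin, the parity and the complex ratios of the timelike transition amplitudes, for any spin and width and at a single dilepton mass. The required non-degeneracy conditions can be tested on the data. For an unpolarized target, the behaviour at the largest dilepton mass fixes the parity for all resonance couplings, provided that two $S$-wave amplitudes are nonzero. It generically fixes the spin as well, except for the pair $1/2^-$, $3/2^-$, for which we construct an exact ambiguity.

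## 1 Introduction

Lepton pairs from pion-nucleon collisions probe the electromagnetic transitions of baryon resonances at timelike momentum transfer. The HADES collaboration has measured the polarization of the virtual photon in $\pi^-p\to ne^+e^-$ [1] and plans further experiments in the third resonance region [2]. The polarization is read from the lepton distribution in the rest frame of the pair,

$$
\frac{d\sigma}{d\Omega_e}\propto 1+\lambda_\theta\cos^2\theta_e+\lambda_{\theta\phi}\sin2\theta_e\cos\phi_e+\lambda_\phi\sin^2\theta_e\cos2\phi_e . \tag{1}
$$

Speranza, Zétényi and Friman [3] found that the dependence of $\lambda_\theta$ on the photon emission angle reflects the spin and parity of an intermediate resonance. They treated $J\le5/2$ with one chosen vertex for each $J^P$, and left open the dependence on this choice and on the non-resonant background. The background was later found to be as large as the $N(1520)$ contribution in an extended model [4]. The existing data do not allow a model-independent separation of the two [1].

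General methods of amplitude analysis leave a similar gap. A complete experiment for $\gamma^*N\leftrightarrow\pi N$ needs both target and recoil polarization [5]. Even then an angle-dependent phase remains free, and this phase mixes the partial waves [6]. Fewer observables suffice if the partial-wave series is truncated [5]. Transition form factors are defined at the resonance pole [7, 8], but they are usually extracted from multipoles that have already been fitted. Poles have also been reached from total cross sections through forward dispersion relations, which do not separate the spins [9].

Our approach rests on a simple observation. Every observable is bilinear in the amplitude and its conjugate. Its residue at a resonance pole is therefore the resonance residue times an unknown factor that contains all the background. For a target polarized normal to the reaction plane, the anisotropy coefficients define a quadratic polynomial whose two roots separate these factors. The resonance root is unchanged when the photon direction is reversed, because the resonance has definite parity. The other root in general changes.

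In this paper we use this fact to obtain explicit formulas for $J$, $P$ and the ratios of the transition amplitudes. We then determine what remains possible with an unpolarized target. Several ingredients are known: the reflection selection rule [10], its use in polarized-target analyses [11], the Minami transformation [12], and the behaviour of the amplitudes at the kinematic endpoint [13, 14]. To our knowledge the sum rule, its inversion and the endpoint criteria in the presence of background are new.

Section 2 expresses the observables through the amplitude. Section 3 states the assumptions and gives the general resonance residue. The results are derived in Section 4 and summarized in Section 5.

## 2 Cross section and anisotropy coefficients

We work in the one-photon approximation with massless leptons. In the centre-of-momentum frame the pion moves along $z$, the total energy is $W$, and the photon has mass $M$ and momentum $\mathbf q=q\hat{\mathbf q}$. Spins refer to rest frames reached by rotation-free boosts.

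For a photon with Cartesian polarization index $i$, the hadronic amplitude $\mathcal M_i$ is a $2\times2$ matrix from the target spin to the recoil spin. We define

$$
\hat H_{ij}=\tfrac12\left(\mathcal M_i^\dagger\mathcal M_j+\mathcal M_j^\dagger\mathcal M_i\right)
=H^0_{ij}+H^x_{ij}\sigma_x+H^y_{ij}\sigma_y+H^z_{ij}\sigma_z . \tag{2}
$$

Let $\boldsymbol\xi$ be the target polarization and $\hat{\mathbf p}$ the lepton direction. Up to a known kinematic factor,

$$
\frac{d\sigma}{dM\,d\Omega_{\gamma^*}d\Omega_e}\propto(\delta_{ij}-\hat p_i\hat p_j)H_{ij},\qquad
H_{ij}=H^0_{ij}+\xi_xH^x_{ij}+\xi_yH^y_{ij}+\xi_zH^z_{ij}. \tag{3}
$$

The lepton distribution determines the symmetric tensor $H_{ij}$. An unpolarized target thus gives $H^0$, and a transversely polarized one adds $H^x$ and $H^y$. Partial polarization suffices, since Eq. (3) is linear in $\boldsymbol\xi$.

We take $xz$ as the reaction plane and let the photon angle $\theta$ run over the full circle. The helicity axes are

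$$
\mathbf e_1=(\cos\theta,0,-\sin\theta),\qquad \mathbf e_2=(0,1,0),\qquad \mathbf e_3=\hat{\mathbf q}=(\sin\theta,0,\cos\theta).
$$

Numerical indices on vectors and tensors refer to these axes, so that $\sigma_a=\boldsymbol\sigma\cdot\mathbf e_a$. We use spinors with $\sigma_y|\pm\rangle=\pm|\pm\rangle$ and $\sigma_z|\pm\rangle=|\mp\rangle$. They satisfy

$$
\sigma_x|\pm\rangle=\pm i|\mp\rangle,\qquad
\sigma_1|\pm\rangle=\pm ie^{\pm i\theta}|\mp\rangle,\qquad
\sigma_3|\pm\rangle=e^{\pm i\theta}|\mp\rangle . \tag{4}
$$

Invariance under reflection in the reaction plane [10] gives

$$
\sigma_y\mathcal M_2\sigma_y=\mathcal M_2,\qquad \sigma_y\mathcal M_{1,3}\sigma_y=-\mathcal M_{1,3}. \tag{5}
$$

Thus $\mathcal M_2$ is diagonal in the basis $|\pm\rangle$, while $\mathcal M_1$ and $\mathcal M_3$ are off-diagonal. For a target in the state $|+\rangle$ it follows that $H_{12}=H_{23}=0$. The distribution then has the form (1), with

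$$
\lambda_\theta=\frac{H_{11}+H_{22}-2H_{33}}{\mathcal N},\qquad
\lambda_{\theta\phi}=-\frac{2H_{13}}{\mathcal N},\qquad
\lambda_\phi=\frac{H_{22}-H_{11}}{\mathcal N}, \tag{6}
$$

where $\mathcal N=H_{11}+H_{22}+2H_{33}$.

## 3 The amplitude

Besides invariance under rotations and parity, we assume the following.

**(A)** There is a connected open set $\Omega$ in the complex $W$ plane, symmetric about the real axis, that contains an interval of physical energies and a point $W_R$ with $\operatorname{Im}W_R<0$. At fixed $M$, the amplitude is analytic for $W\in\Omega$ and real photon directions, apart from a simple pole at $W_R$.

**(B)** The residue $R_i$ of $\mathcal M_i$ at $W_R$ has definite spin $J$ and parity $P$.

The set $\Omega$ may be a thin neighbourhood of the segment joining $W_R$ to $W_R^*$, with all other singularities left outside. Regularity at $W_R^*$ expresses the absence of resonance poles on the physical sheet. Born terms and overlapping resonances may have any size and may populate infinitely many partial waves.

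The continuation of $\mathcal M_i^\dagger$ from real energies is $\mathcal M_i(W^*)^\dagger$, which is regular at $W_R$. Hence $\hat H_{ij}$ continues uniquely to $\Omega$, and its residue at $W_R$ is

$$
\hat h_{ij}=\tfrac12(B_iR_j+B_jR_i),\qquad B_i=\mathcal M_i(W_R^*)^\dagger . \tag{7}
$$

We decompose $\hat h$ into $h^0,h^x,h^y,h^z$ as in Eq. (2). Each component is fixed by the corresponding observable on the real interval. The matrices $B_i$ contain the whole amplitude and are treated as unknown functions of the angle.

We next construct the most general residue. Put $k=J-\frac12$ and

$$
P=\eta\,(-1)^{J+1/2},\qquad \eta=\pm1 . \tag{8}
$$

The $\pi N$ orbital momentum is $k$ for $\eta=+1$ and $k+1$ for $\eta=-1$. With $\mathbf L=-i\mathbf q\times\nabla_{\mathbf q}$ and the Legendre polynomials $P_k=P_k(\cos\theta)$, define

$$
\Phi_k=(k+1+\boldsymbol\sigma\cdot\mathbf L)P_k=(k+1)P_k+iP_k'\,(\hat q_x\sigma_y-\hat q_y\sigma_x). \tag{9}
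$$

The operator in parentheses is proportional to the projector onto $J=k+\frac12$. So $\Phi_k$ maps the target states with $J_z=\pm\frac12$ to spinor harmonics of spin $J$, and $\boldsymbol\sigma\cdot\mathbf L\,\Phi_k=k\Phi_k$. Acting with a vector operator supplies the photon index without changing $J$. With $\boldsymbol\sigma_\perp=\boldsymbol\sigma-\hat{\mathbf q}\sigma_3$, the residues for $\eta=\pm1$ are therefore

$$
\mathbf R^{+}=\left(S\,\hat{\mathbf q}\,\sigma_3+T\boldsymbol\sigma_\perp+U\mathbf L\right)\Phi_k,\qquad
\mathbf R^{-}=\sigma_3\,\mathbf R^{+}\sigma_z , \tag{10}
$$

where $S,T,U$ are complex functions of $M$. We set $U=0$ for $k=0$, since $\mathbf L\Phi_0=0$. In $\mathbf R^-$, the factor $\sigma_3$ reverses the parity of the final state. The factor $\sigma_z$ appears because the Clebsch-Gordan coefficient $\langle k+1,0;\frac12,m|J,m\rangle$ is odd in $m$.

The form (10) is complete. A $\gamma^*N$ state of given $J^P$ has three helicity couplings for $J\ge3/2$ and two for $J=1/2$ [15]. The first two structures in Eq. (10) are the longitudinal and transverse couplings of total helicity $\pm1/2$. The combination $(\mathbf L-\frac k2\boldsymbol\sigma_\perp)\Phi_k$ is transverse and vanishes on contraction with $\boldsymbol\sigma$, so it has helicity $\pm3/2$. Relative to $\Phi_k$, the squared norms of these three structures are $1$, $2$ and $k(k+2)/2$. Up to a common factor and sign conventions, the transition amplitudes at the pole are thus

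$$
A_0=S,\qquad A_{1/2}=\sqrt2\left(T+\tfrac k2U\right),\qquad A_{3/2}=\sqrt{k(k+2)/2}\;U . \tag{11}
$$

In the reaction plane, $L_1=i\,\partial/\partial\hat q_y$, $L_2=-i\partial_\theta$ and $L_3=0$. This gives

$$
R_1^+=T\sigma_1\Phi_k+UP_k'\sigma_x,\qquad
R_2^+=T\sigma_y\Phi_k-iU\partial_\theta\Phi_k,\qquad
R_3^+=S\sigma_3\Phi_k . \tag{12}
$$

Moreover $\Phi_k|\pm\rangle=\varphi(\pm\theta)|\pm\rangle$, where $\varphi=(k+1-i\partial_\theta)P_k(\cos\theta)$. The standard expansion

$$
P_k(\cos\theta)=\sum_{n=0}^k\alpha_n\alpha_{k-n}e^{i(k-2n)\theta},\qquad \alpha_n=4^{-n}\binom{2n}{n},
$$

yields

$$
\varphi(\theta)=e^{ik\theta}F(e^{-2i\theta}),\qquad
F(w)=\sum_{n=0}^kf_nw^n,\qquad f_n=\alpha_n(2k-2n+1)\alpha_{k-n}. \tag{13}
$$

The polynomial $F$ has no zero in $|w|\le1$, by the Eneström-Kakeya argument. Indeed, $\alpha_n$ decreases and $(2n+1)\alpha_n$ increases with $n$, so $f_0>\dots>f_k>0$. With $f_{k+1}=0$,

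$$
(1-w)F(w)=f_0-\sum_{n=1}^{k+1}(f_{n-1}-f_n)w^n .
$$

The coefficients in the sum are positive and add up to $f_0$. In the closed disc the right side can therefore vanish only at $w=1$, and $F(1)>0$.

The central quantity is the ratio

$$
\kappa(\theta)=r_1/r_3,\qquad r_a=\langle-|R_a|+\rangle .
$$

For $S\ne0$ it is finite at all angles. For $\eta=+1$, Eqs. (4) and (12) give

$$
r_3=Se^{i\theta}\varphi,\qquad r_1=i\left(Te^{i\theta}\varphi+UP_k'\right).
$$

Legendre's equation implies $e^{-i\theta}P_k'=i(\partial_\theta-ik)\varphi$. By Eq. (13), this equals $2e^{ik\theta}wF'(w)$ at $w=e^{-2i\theta}$. For $\eta=-1$, the factor $\sigma_z$ exchanges $|+\rangle$ and $|-\rangle$, which replaces $\kappa(\theta)$ by $-\kappa(-\theta)$. In both cases

$$
\kappa(\theta)=\frac{i\eta}{S}\left[T+U\,g(e^{-2i\eta\theta})\right],\qquad g(w)=\frac{2wF'(w)}{F(w)} . \tag{14}
$$

For example, $g=2w/(3+w)$ for $J=3/2$, and $g=4w(1+w)/(5+2w+w^2)$ for $J=5/2$.

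The Taylor series of $g$ converges on the unit circle, because $F$ has no zero in the closed disc. For $k\ge1$ we have $f_1/f_0=k/(2k+1)$ and $f_2/f_1=3(k-1)/(4k-2)$, so that

$$
g(w)=\frac{2J-1}{2J}\left[w+\left(1-\frac{2J+1}{4J(J-1)}\right)w^2+\dots\right]. \tag{15}
$$

## 4 Results

We first note what unpolarized data at a single dilepton mass cannot do. The Minami transformation [12], $\mathcal M_i\to\sigma_3\mathcal M_i\sigma_z$, preserves (A), (B) and $H^0_{ij}$, while it reverses the parity of every partial wave. The difference between the curves for isolated resonances of opposite parity in Ref. [3] thus comes from the ratios $S:T:U$ implied by the chosen vertices. To do without such input, we use either target polarization or the dependence on $M$.

**Polarized target.** For the target state $|+\rangle$, let $h_{ab}=h^0_{ab}+h^y_{ab}$ and $b_a=\langle+|B_a|-\rangle$. By Eq. (5), only the recoil state $|-\rangle$ contributes for photon polarizations in the reaction plane. Equation (7) becomes

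$$
h_{11}=r_1b_1,\qquad 2h_{13}=r_1b_3+r_3b_1,\qquad h_{33}=r_3b_3 . \tag{16}
$$

Consequently

$$
h_{11}-2Xh_{13}+X^2h_{33}=(r_1-Xr_3)(b_1-Xb_3),
$$

and $X=\kappa$ is a root whatever the background. Wherever $\mathcal N$ has a nonzero residue, the coefficients (6) are regular at $W_R$, and this statement takes the form of a sum rule:

$$
\boxed{\;1+\lambda_\theta-2\lambda_\phi+4\kappa\,\lambda_{\theta\phi}+\kappa^2(1-\lambda_\theta)=0\quad\text{at }W=W_R .\;} \tag{17}
$$

To select the correct root, we denote by a tilde the value at $\theta+\pi$. Equation (14) shows that $\tilde\kappa=\kappa$. Inserting $r_1=\kappa r_3$ and $\tilde r_1=\kappa\tilde r_3$ into Eq. (16), we find

$$
\begin{aligned}
\Delta\equiv2(h_{33}\tilde h_{13}-h_{13}\tilde h_{33})&=r_3\tilde r_3\,(b_3\tilde b_1-b_1\tilde b_3),\\
h_{33}\tilde h_{11}-h_{11}\tilde h_{33}&=\kappa\,r_3\tilde r_3\,(b_3\tilde b_1-b_1\tilde b_3).
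\end{aligned} \tag{18}
$$

Suppose that $\Delta(\theta)$ is not identically zero. Then $S\neq0$, since otherwise $h_{33}\equiv0$. The zeros of $\Delta$ are isolated, and away from them

$$
\kappa(\theta)=\frac{h_{33}\tilde h_{11}-h_{11}\tilde h_{33}}{\Delta}. \tag{19}
$$

Continuity supplies the remaining values. Equation (19) is unchanged if $h$ and $\tilde h$ are rescaled separately. Where the anisotropy coefficients are regular as above, one may therefore substitute

$$
(h_{11},h_{13},h_{33})\to(1+\lambda_\theta-2\lambda_\phi,\,-2\lambda_{\theta\phi},\,1-\lambda_\theta),
$$

and no absolute cross section is needed.

The quantum numbers follow from the Fourier series

$$
\kappa(\theta)=\sum_{n=-\infty}^{\infty}c_ne^{-2in\theta}.
$$

By Eqs. (14) and (15), $\kappa$ is non-constant exactly when $J\ge3/2$ and $U\ne0$. In that case $c_n=0$ for $\eta n<0$, while $c_\eta\ne0$. Hence exactly one of $c_{+1}$ and $c_{-1}$ is nonzero, and its index is $\eta$. Furthermore,

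$$
\boxed{\;\frac{c_{2\eta}}{c_\eta}=1-\frac{2J+1}{4J(J-1)},\qquad
\frac TS=-i\eta\,c_0,\qquad
\frac US=-i\eta\,\frac{2J}{2J-1}\,c_\eta .\;} \tag{20}
$$

The first ratio increases strictly with $J$. It equals $-1/3$, $3/5$ and $27/35$ for $J=3/2$, $5/2$ and $7/2$. It therefore fixes $J$, and Eq. (8) then gives $P$.

If $\kappa$ is constant, then $U=0$. This case includes all spin-1/2 resonances, and we resolve it with the in-plane component $h^x$. Equations (4), (10) and (12) give $R_a=R_3K_a$, with

$$
K_1=\kappa\sigma_y,\qquad K_2=-\kappa\sigma_\psi,\qquad K_3=1,\qquad
\sigma_\psi=\sigma_x\cos\psi-\sigma_z\sin\psi ,
$$

where

$$
e^{i\eta\psi}=e^{i\theta}\frac{\varphi(\theta)}{\varphi(-\theta)}
=e^{2iJ\theta}\,\frac{F(e^{-2i\theta})}{F(e^{2i\theta})}. \tag{21}
$$

For $\kappa\ne0$, the diagonal terms of Eq. (7) give $B_aR_3=\hat h_{aa}K_a^{-1}$, with no sum over $a$. Substitution into the off-diagonal terms eliminates the background:

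$$
2\hat h_{12}=-\hat E\,\sigma_y\sigma_\psi,\qquad 2\kappa\hat h_{23}=-\hat D\,\sigma_\psi,
$$

where $\hat E=\hat h_{11}-\hat h_{22}$ and $\hat D=\hat h_{22}+\kappa^2\hat h_{33}$. By Eq. (5), $\hat E=E^0+E^y\sigma_y$ and $\hat D=D^0+D^y\sigma_y$, so both are determined by the data. The $\sigma_x$ components of the two relations read

$$
2h^x_{12}=-E^y\cos\psi+iE^0\sin\psi,\qquad
2\kappa h^x_{23}=-D^0\cos\psi+iD^y\sin\psi . \tag{22}
$$

This linear system fixes $e^{i\psi(\theta)}$ unless

$$
\Delta_0=E^0D^0-E^yD^y
$$

vanishes identically. The condition $\Delta_0\not\equiv0$ also ensures $\kappa\ne0$, because $T=U=0$ would give $\hat E=0$. Since $F$ has no zero in the unit disc, the last factor in Eq. (21) has winding number zero. Therefore

$$
\eta J=\frac1{4\pi}\int_0^{2\pi}\frac{d\psi}{d\theta}\,d\theta,\qquad \frac TS=-i\eta\kappa . \tag{23}
$$

This proves our first result.

*Assume (A) and (B). Suppose that $\Delta\not\equiv0$ and, if the function (19) is constant, that also $\Delta_0\not\equiv0$. Then the dilepton distribution on a transversely polarized target, at one dilepton mass and over an interval of energies, determines $J$, $P$ and the complex ratios $A_0:A_{1/2}:A_{3/2}$ uniquely.*

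Both conditions involve only the data. They hold for generic backgrounds whenever the resonance couples to both longitudinal and transverse photons. To see this, split $b_a=b_a^{(+)}+b_a^{(-)}$ into the contributions of positive and negative parity. Then $\tilde b_a^{(\pm)}=\pm b_a^{(\pm)}$, and

$$
\Delta=2r_3\tilde r_3\left(b_1^{(+)}b_3^{(-)}-b_3^{(+)}b_1^{(-)}\right). \tag{24}
$$

For $S\neq0$, this vanishes identically only if the two vectors $(b_1^{(\pm)},b_3^{(\pm)})$ are linearly dependent at every angle. As an example, take a $1/2^+$ wave together with a $3/2^-$ wave that has $SU\ne0$, the quantum numbers of the $N(1440)$ and $N(1520)$. By Eq. (14), the first vector has a fixed direction and the second does not, so $\Delta\not\equiv0$.

For $U=0$ and $ST\neq0$, the six diagonal entries of $\hat h_{11},\hat h_{22},\hat h_{33}$ are nonzero multiples of the six entries of $B$ allowed by Eq. (5). At a given $\theta\in(0,\pi)$ these entries are unconstrained. Thus $\Delta_0$ is a nonzero polynomial in the background.

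The common normalization of $S,T,U$ cannot be obtained from (A) and (B). Multiplying the amplitude by $e^{i\tau(W)}$, with $\tau$ a real polynomial of first degree, changes no observable, and $e^{i\tau(W_R)}$ can be any nonzero complex number. Equations (20) and (23) therefore give all the information on the residue that these assumptions allow.

**Unpolarized target.** We now consider the endpoint $M\to W-m_N$, where $q\to0$. We use $W$ and $\mathbf q$ as variables and impose (A) and (B) at fixed small $\mathbf q$. We add one assumption.

**(C)** The function $(W-W_R)\mathcal M_i$ is jointly analytic in $W$ and in the Cartesian components of $\mathbf q$ near $\mathbf q=0$.

This is the standard regularity that underlies the threshold behaviour of the multipoles [13]. The Minami transformation does not preserve it.

At $\mathbf q=0$ only the two $S$ waves survive. Axial symmetry and Eq. (5) give

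$$
(B_x,B_y,B_z)=(b_\perp\sigma_x,\;b_\perp\sigma_y,\;b_\parallel\sigma_z).
$$

We assume $b_\perp b_\parallel\ne0$, which means that neither endpoint amplitude vanishes exactly at $W_R^*$.

Let $n$ be the lowest order in the Taylor expansion of $R_i$ in $\mathbf q$, and write this term as $q^n(R_{i0}+R_{ij}\sigma_j)$ with $i,j\in\{x,y,z\}$. Up to corrections of order $q^{n+1}$, Eq. (7) gives

$$
\begin{aligned}
h^0_{xx}&=q^nb_\perp R_{xx}, & h^0_{yy}&=q^nb_\perp R_{yy},\\
h^0_{zz}&=q^nb_\parallel R_{zz}, & 2h^0_{xz}&=q^n(b_\perp R_{zx}+b_\parallel R_{xz}).
\end{aligned} \tag{25}
$$

These terms cannot all vanish. Rotations and parity act separately on each Taylor order, so the leading term has the form (10) with $(S,T,U)\ne0$. Writing $s=\sin\theta$ and $c=\cos\theta$, we obtain from Eq. (12)

$$
R_{zz}=\begin{cases}(k+1)S\,cP_{k+1}+Ts^2P'_{k+1},&\eta=+1,\\[2pt]
(k+1)S\,cP_k+(T-U)s^2P'_k,&\eta=-1,\end{cases} \tag{26}
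$$

and

$$
R_{xx}\big|_{\theta=0}=\eta(k+1)\left(T+\tfrac k2U\right). \tag{27}
$$

Suppose that $R_{zz}\equiv0$. Its value at $\theta=0$ gives $S=0$. For $k\ge1$ it then follows that $T=0$ if $\eta=+1$, and $T=U$ if $\eta=-1$. In each case, including $k=0$, the vanishing of Eq. (27) would force $T=U=0$, a contradiction.

Hence $h^0$ is exactly of order $q^n$. Since $R_i(-\mathbf q)=-P\,R_i(\mathbf q)$, we have our second result.

*Assume (A), (B), (C) and $b_\perp b_\parallel\ne0$. For any spin and any nonzero residue, the leading power $q^n$ of the unpolarized residue $h^0$ determines the parity:*

$$
\boxed{\;P=(-1)^{n+1}.\;} \tag{28}
$$

To find the spin, we suppose that the resonance has normal threshold behaviour, so that $n$ equals the lowest allowed $\gamma^*N$ orbital momentum $L$. The channel spin is $1/2$ or $3/2$. The candidates are then $J=L+\frac12$, $J=L+\frac32$ and, for $L=1$ only, $J=\frac12$.

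For $J=L+\frac12$, the leading term is $(u\boldsymbol\sigma+v\mathbf L)q^L\Phi_L$ with constants $u$ and $v$. Omitting the factor $q^L$, its components are

$$
\begin{aligned}
R_x&=[u(L+1)P_L+v\,cP_L']\sigma_x-u\,sP_L'\sigma_z,\\
R_y&=[u(L+1)P_L+v(cP_L'-s^2P_L'')]\sigma_y+i[u+(L+1)v]\,sP_L',\\
R_z&=(u-v)\,sP_L'\sigma_x+u(L+1)P_L\sigma_z .
\end{aligned} \tag{29}
$$

For $J=L+\frac32$ there is one coupling, $v\nabla(q^{L+1}\Phi_{L+1})\sigma_z=v\nabla(\boldsymbol\sigma\cdot\nabla)(q^{L+2}P_{L+2})$, with components

$$
\begin{aligned}
R_x&=v[cP_L'-(L+1)^2P_L]\sigma_x-v(L+2)\,sP_L'\sigma_z,\\
R_y&=v[cP_L'-s^2P_L''-(L+1)^2P_L]\sigma_y,\\
R_z&=v(L+2)[-sP_L'\sigma_x+(L+1)P_L\sigma_z].
\end{aligned} \tag{30}
$$

For $J^P=\frac12^+$ the leading term is $(u\,\mathbf q+iv\,\boldsymbol\sigma\times\mathbf q)\sigma_z$.

In all three cases Eq. (25) takes the form

$$
\begin{aligned}
h^0_{xx}+h^0_{yy}&=2C_\perp q^LP_L, & h^0_{zz}&=C_\parallel q^LP_L,\\
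2h^0_{xz}&=C_1q^LsP_L', & h^0_{xx}-h^0_{yy}&=2C_2q^Ls^2P_L'' .
\end{aligned} \tag{31}
$$

The moment $C_1$ is observable for $L\ge1$, and $C_2$ for $L\ge2$. Using $2cP_L'-s^2P_L''=L(L+1)P_L$, we find the following values.

| | $J=L+\frac12$ | $J=L+\frac32$ | $J^P=\frac12^+$ |
|---|---|---|---|
| $C_\perp$ | $(L+1)(u+\frac L2v)b_\perp$ | $-\frac12(L+1)(L+2)vb_\perp$ | $-vb_\perp$ |
| $C_\parallel$ | $(L+1)ub_\parallel$ | $(L+1)(L+2)vb_\parallel$ | $ub_\parallel$ |
| $C_1$ | $(u-v)b_\perp-ub_\parallel$ | $-(L+2)v(b_\perp+b_\parallel)$ | $vb_\perp+ub_\parallel$ |
| $C_2$ | $\frac12vb_\perp$ | $\frac12vb_\perp$ | |

For $L\ge2$ it follows that

$$
C_\perp+(L+1)(L+2)C_2=\begin{cases}0,&J=L+\frac32,\\ (L+1)[u+(L+1)v]\,b_\perp,&J=L+\frac12.\end{cases} \tag{32}
$$

The combination $u+(L+1)v$ is proportional to the overlap of the wave (29) with the magnetic multipole $\mathbf L\Phi_L$. Equation (32) thus separates the two spins unless the leading magnetic coupling vanishes.

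For $L=1$ the three candidates are separated by two combinations.

| | $\frac12^+$ | $\frac32^+$ | $\frac52^+$ |
|---|---|---|---|
| $C_\perp-C_\parallel+C_1$ | $0$ | $3u(b_\perp-b_\parallel)$ | $-3v(2b_\perp+3b_\parallel)$ |
| $2C_\perp-C_\parallel-2C_1$ | $-4vb_\perp-3ub_\parallel$ | $2(u+2v)b_\perp$ | $0$ |

The zeros in this table and in Eq. (32) hold for every background. Unless one of the other entries vanishes accidentally, they identify the spin of every resonance with $L\ge1$.

The remaining pair, $1/2^-$ and $3/2^-$, has an exact ambiguity. Write $\mathcal M_i=M_{i0}+M_{ij}\sigma_j$, so that

$$
H^0_{ij}=\operatorname{Re}\sum_{\mu=0,x,y,z}M_{i\mu}^*M_{j\mu}.
$$

The replacement $M_{iz}\to e^{i\tau(W)}M_{iz}$, with $\tau$ a real polynomial, leaves $H^0$ unchanged at all physical energies, masses and angles. It also preserves analyticity, axial symmetry and Eq. (5). We can choose $\tau$ so that

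$$
e^{i\tau(W_R)}=-\frac{L+2}{L+1}.
$$

The replacement then turns the residue (29) with $u=-(L+1)v$ into the residue (30). For $L=0$, a pure $S$-wave $1/2^-$ pole with any background therefore has the same unpolarized distribution as a $3/2^-$ pole with another background. For $L\ge1$, the construction shows that the exception for a vanishing magnetic coupling cannot be removed. A polarized target resolves these cases under the conditions of our first result.

**Accuracy of the continuation.** The error made in reaching the pole obeys a standard bound [16]. Let $W_R$ be known, and let $f=(W-W_R)(W-W_R^*)H$ for one measured component $H$. Suppose that $f$ is analytic and bounded by $\Lambda$ inside the Bernstein ellipse of parameter $\rho$ around the measured interval. Let $W_R$ lie on the ellipse of parameter $\rho_0<\rho$, and let $f$ be known on the interval with uniform error $\epsilon$.

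The $m$-th Chebyshev coefficient of $f$ is at most $2\Lambda\rho^{-m}$ in modulus and is known to within $2\epsilon$. The $m$-th Chebyshev polynomial is at most $\rho_0^m$ in modulus at $W_R$. Keeping $N$ terms therefore gives

$$
|\delta f(W_R)|\le\frac{2\epsilon\,\rho_0^N}{\rho_0-1}+\frac{2\Lambda(\rho_0/\rho)^N}{1-\rho_0/\rho}. \tag{33}
$$

With $\rho^N\approx\Lambda/\epsilon$, the error of the residue $f(W_R)/(W_R-W_R^*)$ is of order $\epsilon^{1-\ln\rho_0/\ln\rho}$.

## 5 Summary and outlook

We have shown that the link between dilepton anisotropy and resonance quantum numbers, found in Ref. [3] within a model, can be made exact for arbitrary spin and coherent background. On a transversely polarized target, the anisotropy coefficients at the pole obey the sum rule (17). Under conditions that can be checked on the data, Eqs. (19), (20) and (23) give the spin, the parity and the complex ratios of the timelike transition amplitudes. Neither recoil nor lepton polarization is needed.

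On an unpolarized target, the endpoint behaviour gives the parity through Eq. (28). It generically gives the spin as well, except for the pair $1/2^-$, $3/2^-$. Telling an $N(1535)$-like pole from an $N(1520)$-like one for all couplings and backgrounds requires target polarization or dynamical input.

These results state what the distributions determine. Their application needs an energy scan with far more events than are available in Ref. [1]. The polarized method loses sensitivity when the amplitude has nearly definite parity, and the endpoint signal of a high-spin state is suppressed by $q^L$. We have not estimated the required statistics.

Equation (17) can already serve as an exact check on any reaction model whose amplitudes are continued to the pole. A natural next step is to add coupled-channel unitarity, which we have not used and which may fix the normalization of the residue.
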